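# Search and Matching without Reciprocity: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonneton and Sandmann (2026) show that random search with Nash bargaining produces consensus: on each side of the market, an interval of types has the same unique surplus-maximizing partner, so reciprocity fails. I give a short, self-contained proof of their theorem under the same hypotheses, for stationary and non-stationary equilibria alike. A single integration bounds differences in values of search. A single inequality then covers both productive and positional disadvantage. The proof needs no iterated mimicking, no regularity of values in type, and no continuity of partner correspondences. The same bound also gives a short proof of their threshold theorem for lattice contours.

## 1 Introduction

In the frictionless market of Becker (1973), partner rankings are reciprocal: each agent maximizes the surplus of the partner who maximizes hers. Bonneton and Sandmann (2026), henceforth BS, prove that this property does not survive random search. Their main theorem (Theorem 4) gives two conditions on output. Under either, every equilibrium with active search has an interval of types on each side that agree on one likeliest partner.

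This paper simplifies the proof in two ways. It replaces an infinite iteration by one differential inequality, and it replaces two separate mechanisms by one inequality. The whole proof is in Section 3 and uses only calculus and compactness.

**Values of Search.** BS bound the difference between two types' values by letting one type mimic the other. Outside a steady state, the resulting inequality contains future differences in values. They substitute it into itself indefinitely and sum a series of multiple integrals. I instead compare the two types' flow gains at each date. Convexity of the positive part gives a linear differential inequality, and an integrating factor solves it (Lemma 1).

**Equilibrium Sorting.** BS then treat their two conditions separately. For *productive disadvantage*, they control an infimum of ratios of output gains. For *positional disadvantage*, they show that their mimicking measures are continuous in total variation, deduce that values are continuously differentiable, and use upper hemicontinuity of the likeliest-partner correspondence. I use only the measure attached to the consensus type. Once the bound is divided by the appropriate power of the distance to that type, it becomes a continuous function on the closed square. Along one segment this function is a sum of two non-negative terms, and each condition makes one of them positive. Compactness finishes the proof.

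**Related literature.** The theorems proved here are due to BS, and I know of no proof of their main theorem other than theirs. The inequality in Lemma 1 is their Lemma 1. Its steady-state form is Lemma 1 of Shimer and Smith (2000), and the iterative proof follows Sandmann and Bonneton (2025). The differential form of the value equation is standard, and BS use it in their online appendix to prove existence. The integrating factor is the usual device behind the inequality of Grönwall (1919).

Two ingredients of Section 3.2 also appear in BS. They use the Taylor quotient for productive disadvantage. They use the two-term decomposition for positional disadvantage, applied to the derivative of surplus at one corner. The new step is to apply that decomposition to the quotient, for all types at once. This merges the two cases and removes the need for any regularity of values.

### 1.1 A stripped-down argument

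Consider a steady state with $f(x,y)=xy$. An agent with bargaining weight $\alpha$ meets type $z$ at rate $\lambda\mu(z)$, so her value satisfies
$$
\rho V(x)=\alpha\lambda\int_0^1\mathbb E\big[(S(x,z)+\xi)^+\big]\mu(z)\,dz,
$$
where $S$ is surplus and $\xi$ is a match-specific shock. Let $\Lambda(z)$ be the rate at which the top type matches with $z$, and put $\Delta=V(1)-V(x)$. Type $x$ does at least as well as she would by accepting exactly the matches that the top type accepts. Hence
$$
\rho\Delta\le\alpha\int_0^1\big[(1-x)z-\Delta\big]\Lambda(z)\,dz .
$$
Solving for $\Delta$ gives
$$
S(1,y)-S(x,y)\ge(1-x)(y-c),\qquad
1-c=\frac{\rho+\alpha\int_0^1(1-z)\Lambda(z)\,dz}{\rho+\alpha\int_0^1\Lambda(z)\,dz}>0 .
$$
Every $y>c$ therefore ranks the top type strictly first. The two terms in the numerator are the two forces: matching takes time, and the top type's partners lie below the top. The general proof has the same form.

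## 2 The Model

The model is that of BS. There are two populations, $X$ and $Y$, with types in $[0,1]$ and discount rate $\rho>0$. Subscripts on $f$ denote partial derivatives.

### 2.1 Surplus and Likeliest Partners

A pair that meets at date $t$ can produce $f(x,y)+\xi$, where $f\in\mathcal C^1$ and the shock $\xi$ is drawn from a distribution $\Xi_t$. Given values of search $V_t^X$ and $V_t^Y$, surplus and the match probability are
$$
S_t(x,y)=f(x,y)-V_t^X(x)-V_t^Y(y),\qquad m_t(x,y)=\Pr[S_t(x,y)+\xi\ge0].
$$
The shock has a finite mean. Its density is positive and continuous on $(\underline\xi_t,\infty)$, the interior of its support, where $-\infty\le\underline\xi_t<-\max f$. Values are non-negative, so $m_t$ is a positive and strictly increasing function of $S_t$. The sets of *likeliest partners* are
$$
Y_t^\star(x)=\arg\max_y S_t(x,y),\qquad X_t^\star(y)=\arg\max_x S_t(x,y).
$$

### 2.2 Meetings and Values of Search

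I describe population $X$; population $Y$ is symmetric. Every agent meets type $z$ at rate $\lambda_t\mu_t^Y(z)$, where $\mu_t^Y$ is the density of unmatched agents. Type $x$ has match hazards
$$
\Lambda_t(z\mid x)=\lambda_t\mu_t^Y(z)\,m_t(x,z),\qquad h_t(x)=\int_0^1\Lambda_t(z\mid x)\,dz .
$$
With bargaining weight $\alpha^X\in(0,1)$, her expected payoff from a match is
$$
\Pi_t(z\mid x)=V_t^X(x)+\alpha^X\,\mathbb E\big[S_t(x,z)+\xi\mid S_t(x,z)+\xi\ge0\big].
$$
Let $\sigma_t(x)=\exp\{-\int_0^t(\rho+h_s(x))\,ds\}$. The value of search is the expected discounted match payoff:
$$
\sigma_t(x)V_t^X(x)=\int_t^\infty\sigma_s(x)\int_0^1\Pi_s(z\mid x)\Lambda_s(z\mid x)\,dz\,ds. \tag{1}
$$

An equilibrium satisfies (1) on both sides, together with a law of motion for the search pools that is not used below. As in BS, total meeting rates are locally integrable in time, values are non-negative, and values discounted to date zero are uniformly bounded. Search is *active* at $t$ if agents on each side have a positive probability of matching after $t$, that is, $\int_t^\infty h_s\,ds>0$.

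### 2.3 Sorting Criteria

Write $y<Y_t^\star(x)$ when $y$ is below every element of $Y_t^\star(x)$, and similarly for the other inequalities. Let $U_t(p)=\{(x,y):m_t(x,y)\ge p\}$. BS use the following criteria.

- *Weak reciprocity* holds if no pair has both $x<X_t^\star(y)$ and $y<Y_t^\star(x)$, and no pair has both $x>X_t^\star(y)$ and $y>Y_t^\star(x)$.
- *Strict reciprocity* holds if $y<Y_t^\star(x)\iff x>X_t^\star(y)$ and $y>Y_t^\star(x)\iff x<X_t^\star(y)$.
- *Weak P-PAM* (weak probabilistic positive assortative matching) holds if every $U_t(p)$ is a lattice with convex sections. Here a lattice is a set closed under coordinatewise minima and maxima.
- *P-PAM* holds if surplus is single-crossing, single-peaked and strictly reciprocal.

## 3 Consensus without Reciprocity

A pair $(\bar x,\bar y)$ is a *regular common productivity peak* if $\bar x$ is the unique maximizer of every $f(\cdot,y)$, $\bar y$ is the unique maximizer of every $f(x,\cdot)$, and
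$$
(2\bar x-1)f_1(\bar x,\bar y)>0\ \text{ if }\bar x\in\{0,1\},\qquad f_{11}(\bar x,\bar y)<0\ \text{ if }\bar x\in(0,1),
$$
with the corresponding requirement on $\bar y$.

**Theorem 1 (BS, Theorem 4).** *Let $f\in\mathcal C^2$ and let $(\bar x,\bar y)$ satisfy one of the following conditions.*

*(i) Productive disadvantage. The pair is a regular common productivity peak other than $(0,1)$ and $(1,0)$, and*
$$
f(\bar x,\bar y)+f(x,y)\ge f(x,\bar y)+f(\bar x,y)\qquad\text{for all }x,y.
$$

*(ii) Positional disadvantage. The pair is $(b,b)$ with $b\in\{0,1\}$. For all $x,y$ and all $z\ne b$, we have $f(b,b)\ge\max\{f(x,b),f(b,y)\}$ and*
$$
(2b-1)\big[f_1(x,b)-f_1(x,z)\big]>0,\qquad (2b-1)\big[f_2(b,y)-f_2(z,y)\big]>0 .
$$

*Take any equilibrium and any date $t$ at which search is active. Then there are intervals $I_t^X\ni\bar x$ and $I_t^Y\ni\bar y$, open relative to $[0,1]$, such that*
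$$
Y_t^\star(x)=\{\bar y\}\ \text{ for all }x\in I_t^X,\qquad X_t^\star(y)=\{\bar x\}\ \text{ for all }y\in I_t^Y .
$$
*Moreover, weak reciprocity, weak P-PAM and P-PAM all fail at $t$.*

The next subsection extracts the one fact needed about equilibrium. The rest of the argument concerns $f$.

### 3.1 A Bound on Values of Search

**Lemma 1.** *Fix a date $t$ and any type $\bar x$. There is a non-negative measure $Q$ on $[0,1]$, with a density and total mass $q<1$, such that*
$$
V_t^X(\bar x)-V_t^X(x)\le\int_0^1\big[f(\bar x,z)-f(x,z)\big]\,Q(dz)\qquad\text{for every }x. \tag{2}
$$
*If search is active at $t$, then $q>0$. The same holds for population $Y$.*

*Proof.* Write $V=V^X$ and $\alpha=\alpha^X$. The right side of (1) is the tail of a convergent integral. Hence $\sigma_s(x)V_s(x)\to0$ as $s\to\infty$, and $s\mapsto V_s(x)$ is locally absolutely continuous. When (1) is differentiated, the terms $h_sV_s$ cancel, leaving
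$$
\rho V_s(x)-\dot V_s(x)=\alpha\lambda_s\int_0^1\mathbb E\big[(S_s(x,z)+\xi)^+\big]\mu_s^Y(z)\,dz\qquad\text{for a.e. }s. \tag{3}
$$

Fix $x$. Put $\Delta_s=V_s(\bar x)-V_s(x)$ and $D(z)=f(\bar x,z)-f(x,z)$, so that $S_s(\bar x,z)-S_s(x,z)=D(z)-\Delta_s$. Subtract (3) at $x$ from (3) at $\bar x$, and use $u^+-v^+\le(u-v)\mathbf 1\{u\ge0\}$ inside the expectation. This gives
$$
\big(\rho+\alpha h_s(\bar x)\big)\Delta_s-\dot\Delta_s\le\alpha\int_0^1D(z)\Lambda_s(z\mid\bar x)\,dz .
$$
Multiply by $w_s=\exp\{-\int_t^s(\rho+\alpha h_r(\bar x))\,dr\}$ and integrate over $[t,T]$:
$$
\Delta_t\le w_T\Delta_T+\alpha\int_t^Tw_s\int_0^1D(z)\Lambda_s(z\mid\bar x)\,dz\,ds. \tag{4}
$$

Let $Q$ have density $\alpha\int_t^\infty w_s\Lambda_s(z\mid\bar x)\,ds$, which does not depend on $x$. Its mass is
$$
q=\alpha\int_t^\infty w_sh_s(\bar x)\,ds=1-\rho\int_t^\infty w_s\,ds<1,
$$
and is positive under active search. Finally, $V_T(x)\ge0$ implies
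$$
w_T\Delta_T\le w_TV_T(\bar x)=\Big[e^{-\rho(T-t)}V_T(\bar x)\Big]^{1-\alpha}\Big[\frac{\sigma_T(\bar x)V_T(\bar x)}{\sigma_t(\bar x)}\Big]^{\alpha}.
$$
The first factor is bounded and the second tends to zero. Letting $T\to\infty$ in (4) gives (2). ∎

### 3.2 Productive and Positional Disadvantage Together

*Proof of Theorem 1.* The hypotheses are symmetric in the two populations, so it suffices to construct $I_t^Y$. Let $Q$ be the measure that Lemma 1 attaches to $t$ and $\bar x$.

*Step 1: The output advantage of $\bar x$.* Set $k=1$ if $\bar x\in\{0,1\}$ and $k=2$ otherwise. The case $k=2$ arises only under (i), and then $f_1(\bar x,\cdot)\equiv0$. By Taylor's formula,
$$
f(\bar x,y)-f(x,y)=|x-\bar x|^kA(x,y),
$$
where $A$ is the continuous function on $[0,1]^2$ given by
$$
A(x,y)=
\begin{cases}
(2\bar x-1)\displaystyle\int_0^1f_1\big(\bar x+r(x-\bar x),y\big)\,dr, & k=1,\\[2ex]
-\displaystyle\int_0^1(1-r)f_{11}\big(\bar x+r(x-\bar x),y\big)\,dr, & k=2.
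\end{cases}
$$
The two conditions of the theorem have the following consequences, for every $x\in[0,1]$.

- Under (i), $A(x,\bar y)>0$ and $A(x,\bar y)\ge A(x,z)$ for all $z$. The first inequality is uniqueness of the peak when $x\ne\bar x$, and regularity when $x=\bar x$. The second is the displayed inequality in (i), extended to $x=\bar x$ by continuity.
- Under (ii), $A(x,\bar y)\ge0$ and $A(x,\bar y)>A(x,z)$ for all $z\ne\bar y$. The first inequality is $f(b,b)\ge f(x,b)$, extended to $x=b$ by continuity. The second follows by integrating the condition on $f_1$.

*Step 2: Consensus.* Define the continuous function
$$
\Phi(x,y)=A(x,y)-\int_0^1A(x,z)\,Q(dz).
$$
By Lemma 1,
$$
S_t(\bar x,y)-S_t(x,y)\ge|x-\bar x|^k\,\Phi(x,y)\qquad\text{for all }x,y. \tag{5}
$$
At $y=\bar y$,
$$
\Phi(x,\bar y)=\underbrace{(1-q)\,A(x,\bar y)}_{\text{productive}}+\underbrace{\int_0^1\big[A(x,\bar y)-A(x,z)\big]\,Q(dz)}_{\text{positional}}. \tag{6}
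$$
Both terms are non-negative by Step 1. Under (i) the first is positive, because $q<1$. Under (ii) the second is positive, because $Q$ is non-zero and has no atom at $\bar y$.

Thus $\Phi$ is positive on the compact segment $[0,1]\times\{\bar y\}$. By continuity it is positive on a strip $[0,1]\times I_t^Y$, where $I_t^Y\ni\bar y$ is a relatively open interval. Then (5) gives $X_t^\star(y)=\{\bar x\}$ for every $y\in I_t^Y$.

*Step 3: Reciprocity.* Since $(\bar x,\bar y)$ is neither $(0,1)$ nor $(1,0)$, its coordinates are both positive or both below one. We can therefore choose $x\in I_t^X$ and $y\in I_t^Y$ with either $x<\bar x$ and $y<\bar y$, or $x>\bar x$ and $y>\bar y$. As $X_t^\star(y)=\{\bar x\}$ and $Y_t^\star(x)=\{\bar y\}$, this pair violates weak and strict reciprocity. Hence P-PAM fails.

Finally, let $p=\min\{m_t(\bar x,y),m_t(x,\bar y)\}$, so that $p>m_t(x,y)$. The set $U_t(p)$ contains $(\bar x,y)$ and $(x,\bar y)$. It omits $(x,y)$, which is their coordinatewise minimum or maximum. Hence weak P-PAM fails. ∎

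## 4 Which Contours Are Lattices?

Lemma 1 also yields the other equilibrium theorem of BS. Nothing in this section is needed for Theorem 1, and the proofs are in the appendix.

Call a possibly signed function $g$ *log supermodular* if $g(x,y)g(x',y')\ge g(x,y')g(x',y)$ whenever $x<x'$ and $y<y'$. The conditions, which BS adapt from Shimer and Smith (2000), are:

(a) $f$ is supermodular, with cross partial $f_{12}=f_{21}\not\equiv0$;

(b) $f_1$, $f_2$ and $f_{12}$ are log supermodular;

(c) $f(b,b)\ge\max\{f(x,b),f(b,y)\}$ for both $b\in\{0,1\}$ and all $x,y$.

**Proposition 1 (Single-peakedness; BS, Proposition 2).** *Under (a) and (b), every horizontal and vertical section of every $U_t(p)$ is an interval.*

**Theorem 2 (BS, Theorem 3).** *Assume (a)–(c) and let $P(x)=\max_ym_t(x,y)$. Then $U_t(p)$ is a lattice for every $p\le\min P$. For almost every $p\in(\min P,\max P)$, it is not a lattice.*

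When Theorem 1 also applies, the interval $(\min P,\max P)$ is non-empty. Indeed, any $x\in I_t^X\setminus\{\bar x\}$ has $P(x)=m_t(x,\bar y)<m_t(\bar x,\bar y)=P(\bar x)$.

## 5 Discussion

Equation (6) shows why two different conditions lead to the same conclusion. Under either one, the output advantage of $\bar x$ over any rival is largest with partner $\bar y$. The value of search rewards $\bar x$ with at most a discounted average of that advantage over her future partners. A discounted average falls strictly below the maximum if the maximum is positive, or if some weight is placed on worse partners. These are the two forces that BS identify.

The proof also shows which assumptions matter. Active search is needed only under (ii), and second derivatives only at an interior peak. Lemma 1 never uses the density of the shock. The conclusions about consensus and reciprocity therefore hold for any shock with a finite mean, including $\xi=0$, provided that under (ii) type $b$ on each side has a positive probability of a future match.

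## Appendix A: Which Contours Are Lattices?

The date is fixed and suppressed. The first proof follows BS, but one chain of inequalities replaces their case analysis. In the second, Step 1 is in the spirit of Shimer and Smith (2000, Proposition 3), and Step 2 shortens the critical-value argument of BS.

### A.1 Single-Peakedness

*Proof of Proposition 1.* By symmetry, consider $S(\cdot,y)$. Suppose that $x_1<x_2<x_3$ and $S(x_2,y)<\min\{S(x_1,y),S(x_3,y)\}$. Take $Q$ from Lemma 1 with $\bar x=x_2$, and put
$$
F(x)=f(x,y)-\int_0^1f(x,z)\,Q(dz).
$$
By (2), $F(x)-F(x_2)\ge S(x,y)-S(x_2,y)$. The mean value theorem then gives $a_1<a_2$ with $F'(a_1)<0<F'(a_2)$.

Let $u_i=f_1(a_i,\cdot)$. By (a), $u_i$ is non-decreasing and everywhere differentiable, so it is the integral of $f_{12}(a_i,\cdot)$. Define
$$
L_i=\int_0^y[u_i(y)-u_i(z)]\,Q(dz),\qquad G_i=\int_y^1[u_i(w)-u_i(y)]\,Q(dw),\qquad C_i=(1-q)u_i(y)+L_i .
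$$
Then $L_i,G_i\ge0$ and $F'(a_i)=C_i-G_i$. Hence $C_1<G_1$ and $C_2>G_2$.

For $z\le y\le w$, condition (b) gives
$$
\begin{aligned}
u_1(y)\,[u_2(w)-u_2(y)]&\ge u_2(y)\,[u_1(w)-u_1(y)],\\
u_1(y)\,[u_2(y)-u_2(z)]&\ge u_2(y)\,[u_1(y)-u_1(z)],\\
[u_1(y)-u_1(z)]\,[u_2(w)-u_2(y)]&\ge[u_2(y)-u_2(z)]\,[u_1(w)-u_1(y)].
\end{aligned}\tag{7}
$$
The first two lines rearrange log supermodularity of $f_1$. The third integrates that of $f_{12}$ over $[z,y]\times[y,w]$. Integrating (7) against $Q$ yields $C_1G_2\ge C_2G_1$ from the first and third lines, and $C_1L_2\ge C_2L_1$ from the second. Therefore
$$
G_1G_2\ge C_1G_2\ge C_2G_1\ge G_1G_2 .
$$
Equality throughout forces $G_1=G_2=0$, so $C_1<0<C_2$. Then $0\ge C_1L_2\ge C_2L_1\ge0$ forces $L_1=L_2=0$. Thus $u_1(y)<0<u_2(y)$.

The first two lines of (7) now have non-positive left sides and non-negative right sides. So $u_1$ is a negative constant and $u_2$ is a positive constant. Every $x$ satisfies $x>a_1$ or $x<a_2$. Log supermodularity of $f_1$, applied to $x$ and the corresponding $a_i$, makes $f_1(x,\cdot)$ non-increasing. It is also non-decreasing, so $f_{12}\equiv0$, contrary to (a). ∎

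### A.2 The Threshold

*Proof of Theorem 2.*

*Step 0: Continuity and corners.* By Lemma 1, values are Lipschitz in type. The range of $-S$ is therefore a compact subset of $(\underline\xi,\infty)$, where $\Xi$ is $\mathcal C^1$. Hence $m$ and $P$ are Lipschitz.

For $b\in\{0,1\}$, Lemma 1, supermodularity and (c) give
$$
V^X(b)-V^X(x)\le q\,[f(b,b)-f(x,b)]\le f(b,b)-f(x,b).
$$
So $b$ maximizes $m(\cdot,b)$ and, symmetrically, $m(b,\cdot)$. These facts and Proposition 1 are preserved by the reflection $(x,y)\mapsto(1-x,1-y)$, which exchanges coordinatewise minima and maxima.

*Step 1: Low contours.* Let $p\le\min P$. The compact set $U=U_t(p)$ has non-empty vertical sections $U_x$, and it contains $(0,0)$ because $m(0,0)=P(0)$. Take $(x_1,y_2),(x_2,y_1)\in U$ with $x_1<x_2$ and $y_1<y_2$. The closed sets
$$
\{x\le x_1:U_x\cap[0,y_1]\ne\emptyset\}\ni0\qquad\text{and}\qquad\{x\le x_1:U_x\cap[y_1,1]\ne\emptyset\}\ni x_1
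$$
cover $[0,x_1]$, so they share a point $x_0$. Since $U_{x_0}$ is an interval, $(x_0,y_1)\in U$. The horizontal section at $y_1$ contains $x_0$ and $x_2$, and hence $x_1$. Thus $(x_1,y_1)\in U$. Reflection gives $(x_2,y_2)\in U$.

*Step 2: High contours.* Let $E$ consist of $0$, $1$, the points where $V^X$ or $P$ is not differentiable, and the points where $P'=0$. A Lipschitz function satisfies $\operatorname{Leb}(P(E))\le\int_E|P'|$, so $P(E)$ is null. Take $p\in(\min P,\max P)\setminus P(E)$ and choose $x_0$ with $P(x_0)=p$. Then $x_0\notin E$, and by reflection we may assume $P'(x_0)>0$.

Let $y_0=\min Y^\star(x_0)$. The function $m(\cdot,y_0)$ is differentiable at $x_0$ and touches $P$ from below there, so its derivative is $P'(x_0)>0$. Hence $m(x_1,y_0)>p=m(x_0,y_0)$ for some $x_1>x_0$. This rules out $y_0=0$, since $m(\cdot,0)$ is single-peaked with a maximum at $0$ and is therefore non-increasing.

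By continuity, $m(x_1,y_1)>p$ for some $y_1<y_0$. Minimality of $y_0$ gives $m(x_0,y_1)<p$. So $U_t(p)$ contains $(x_0,y_0)$ and $(x_1,y_1)$ but not their coordinatewise minimum. ∎
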